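# The uniqueness problem for quadratic harnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryc and Wesołowski conjectured that a quadratic harness on $(0,\infty)$ is determined by its five parameters $\eta,\theta,\sigma,\tau,\gamma$. For $0<\sigma\tau<1$ and $-1\le\gamma\le 1+2\sqrt{\sigma\tau}$, we show that this holds for all $\eta,\theta$ if and only if $\gamma\le 1-2\sqrt{\sigma\tau}$. In that range every quadratic harness is Markov and has all moments, and it is bounded if the inequality is strict. Above the threshold we construct, for an open set of parameters, a continuum of different quadratic harnesses with the same parameters. We also prove the optimal general integrability bound.

## 1. Introduction

For a process $(X_t)_{t>0}$, put $X_0=0$. Let $\mathcal F_r$ be generated by the times $\le r$, and $\mathcal F_{r,u}$ by the times outside $(r,u)$. Write $E_r=E[\,\cdot\mid\mathcal F_r]$ and $\langle x\rangle=(1+x^2)^{1/2}$. Given $\eta,\theta\in\mathbb R$, $\sigma,\tau\ge0$ and $\gamma\le1+2\sqrt{\sigma\tau}$, set
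$$\Delta_{r,u}=\frac{X_u-X_r}{u-r},\qquad \tilde\Delta_{r,u}=\frac{uX_r-rX_u}{u-r},\qquad D(r,u)=u(1+\sigma r)+\tau-\gamma r,$$
$$\mathcal K(p,q)=1+\theta p+\eta q+\tau p^2+\sigma q^2-(1-\gamma)pq,\qquad k_{r,u}=\frac{\mathcal K(\Delta_{r,u},\tilde\Delta_{r,u})}{D(r,u)}.$$
A square-integrable process is a (standard) *quadratic harness* if $EX_t=0$, $EX_sX_t=\min(s,t)$, and for $r<s<u$,
$$E[X_s\mid\mathcal F_{r,u}]=s\Delta_{r,u}+\tilde\Delta_{r,u},\qquad \operatorname{Var}(X_s\mid\mathcal F_{r,u})=(u-s)(s-r)\,k_{r,u}.\tag{1}$$
By taking $L^2$ limits, (1) also holds for $r=0$, the process is a martingale, and
$$\operatorname{Var}(X_s\mid\mathcal F_r)=\frac{s-r}{1+\sigma r}(1+\eta X_r+\sigma X_r^2).\tag{2}$$

Bryc and Wesołowski [6, Conjecture 1.6] conjectured that the five parameters determine the finite-dimensional distributions.

### Previous results

Uniqueness was proved for $\sigma=\eta=0$ in [10] (for $\gamma=1$) and [4]. Bryc, Matysiak and Wesołowski [3] showed that all moments are finite when $\sigma\tau=0$. They also showed that if all moments are finite and a nondegeneracy condition holds, then the parameters determine the joint moments. The Askey–Wilson processes of [5] are known to be unique among processes with all moments and infinitely supported marginals.

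The obstacle for $\sigma\tau>0$ is integrability. The best previous result I know is Bryc's [2]: $E|X_t|^p<\infty$ for $p\le1/(240\sqrt{\sigma\tau})$. That paper observes that the moment of order $2+1/\sqrt{\sigma\tau}$ can be infinite, and asks for the optimal exponent. It also conjectures that all moments are finite if $-1\le\gamma\le1-2\sqrt{\sigma\tau}$ and $\sigma\tau$ is small. Finally, it records Wesołowski's conjecture that $X_t$ is then bounded when $\gamma<1-2\sqrt{\sigma\tau}$. These questions are phrased there on a time interval. We answer them for processes on $(0,\infty)$, for all $0<\sigma\tau<1$.

### New results

Throughout, $\sigma,\tau>0$.

**Theorem A.** *Let $\sigma\tau<1$ and $-1\le\gamma\le1-2\sqrt{\sigma\tau}$. For any $\eta,\theta$, there is at most one quadratic harness, up to finite-dimensional distributions. It is Markov and has moments of all orders. If $\gamma<1-2\sqrt{\sigma\tau}$, each $X_t$ is bounded.*

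**Theorem B.** *Let*
$$\eta=2\sqrt\sigma\cos\alpha,\qquad\theta=2\sqrt\tau\cos\alpha',\qquad\gamma=1+2\sqrt{\sigma\tau}\cos\psi,$$
*where $\alpha,\alpha'\in(0,\pi)$ and $0\le\psi<|\alpha-\alpha'|$. If $\psi=0$, assume also $\sigma\tau<1$. Then there is a continuum of quadratic harnesses on $(0,\infty)$ with these parameters and pairwise different laws.*

**Theorem C.** *If $\sigma\tau<1$, every quadratic harness satisfies $E|X_t|^p<\infty$ for $0<p<2+1/\sqrt{\sigma\tau}$.*

The exponent in Theorem C is optimal by the observation in [2] quoted above. Theorems A and B give the following dichotomy.

**Corollary.** *Let $0<\sigma\tau<1$ and $-1\le\gamma\le1+2\sqrt{\sigma\tau}$. Uniqueness holds for every $(\eta,\theta)$ if and only if $\gamma\le1-2\sqrt{\sigma\tau}$.*

In particular, the conjecture fails on an open subset of the five-dimensional parameter space. We do not treat $\gamma<-1$, and above the threshold we do not classify all pairs $(\eta,\theta)$.

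For Theorem A, we realize the commutation relation of [3] on martingales, using only third moments. We then combine positivity with the classical Darboux device of exchanging two factors. This yields a difference equation of Pearson type for the conditional laws. For Theorem B, we follow the idea of building Markov processes from beta integrals [1, 5], using a hyperbolic beta integral with a movable family of atoms.

## 2. Integrability

**Lemma 1.** *Let $s\ge0$, and suppose that $\varsigma=\sqrt{\sigma D(s,s)}/(1+\sigma s)$ lies in $(0,1)$. For $3\le p<2+1/\varsigma$ and $u\ge s$,*
$$E_s|X_u|^p\le C\langle X_s\rangle^p,\tag{3}$$
*where $C$ is locally uniform in $s,u$ and the parameters.*

*Proof.* Let $\varphi(x)=\min(|x|,L)^{p-2}$. We claim that
$$(x-y)(x\varphi(x)-y\varphi(y))\le\tfrac{p-1}2(x-y)^2(\varphi(x)+\varphi(y)).\tag{4}$$
This is equivalent to
$$(x^2-y^2)(\varphi(x)-\varphi(y))\le(p-2)(x-y)^2(\varphi(x)+\varphi(y)),$$
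which is clear if $xy\le0$. If $x/y=e^{2\ell}\ge1$, it follows from
$$\frac{\varphi(x)-\varphi(y)}{\varphi(x)+\varphi(y)}\le\tanh((p-2)\ell)\le(p-2)\tanh\ell.$$

Put $Y_h=X_{s+h}-X_s$ and $\lambda=\sqrt{D(s,s)/\sigma}$. For $0<\rho<1$, let
$$U=Y_{\lambda\rho}/\sqrt{\lambda\rho},\qquad V=Y_{\lambda/\rho}/\sqrt{\lambda/\rho}.$$
Work conditionally on $\mathcal F_s$. By (1) and (2), $E[V\mid U]=\rho U$ and $E[U\mid V]=\rho V$. Each of the two conditional variances is a quadratic polynomial in $X_s$ and the conditioning variable. The square of the latter has coefficient $(1-\rho^2)\varsigma\rho/(1+\varsigma\rho)$. Therefore
$$E[(U-V)^2\mid U]\le BU^2+C\langle X_s\rangle^2,$$
and likewise given $V$, for any
$$B>(1-\rho)^2+\frac{(1-\rho^2)\varsigma\rho}{1+\varsigma\rho}.$$
Since $(p-1)\varsigma<1+\varsigma$, we can choose $\rho$ near $1$ and $B$ so that $\varepsilon=1-\rho-(p-1)B/2>0$.

Take expectations in (4) at $(U,V)$. The left side has mean $(1-\rho)E_s[U^2\varphi(U)+V^2\varphi(V)]$, so
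$$\varepsilon E_s[U^2\varphi(U)+V^2\varphi(V)]\le C\langle X_s\rangle^2E_s[\varphi(U)+\varphi(V)].$$
Now use $C\langle X_s\rangle^2\varphi(x)\le\frac\varepsilon2x^2\varphi(x)+C'\langle X_s\rangle^p$ and let $L\to\infty$. This gives $E_s|Y_{\lambda\rho}|^p\le C\langle X_s\rangle^p$.

The other times follow from Jensen's inequality. Indeed, $Y_h=E_{s+h}Y_{\lambda\rho}$ for $h<\lambda\rho$, and $Y_h=\frac h{\lambda\rho}E[Y_{\lambda\rho}\mid\mathcal F_{s,s+h}]$ for $h>\lambda\rho$. ∎

Taking $s=0$ proves Theorem C.

**In Sections 3–5 we assume the hypotheses of Theorem A.** Then $D(s,s)>0$ and
$$(1+\sigma s)^2-\sigma D(s,s)=1-\sigma\tau+(1+\gamma)\sigma s>0.$$
Hence (3) holds with $p=3$ for every $s$.

## 3. Operators on martingales

Fix $t>0$. For $r<s<u$, let $\xi_1=X_s-E[X_s\mid\mathcal F_{r,u}]$ and $\xi_2=\xi_1^2-(u-s)(s-r)k_{r,u}$.

For $j=0,1,2,3$, let $\mathcal M_j$ be the space of complex $(\mathcal F_v)$-martingales $(V_v)_{0\le v<t}$ with $|V_v|\le C_v\langle X_v\rangle^j$ and
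$$E_r[\xi_iZV_v]=0\qquad(i=1,2;\ \ 0\le r<s<u\le v<t).\tag{5}$$
Here $Z$ is any function of $(X_{v'})_{u\le v'\le v}$ for which the product is integrable. By dominated convergence, it suffices to test bounded $Z$ that vanish for large $|X_v|$. For such $Z$, (3) supplies the integrability in the verifications below.

By (1), property (5) holds for $V_v=E_vY$ whenever this martingale has the required growth and $Y$ is a function of the times $\ge t$ lying in $L^3$.

Let $B_j\subset\mathcal M_j$ consist of the martingales for which $C_v$ can be chosen independent of $v$. They are uniformly integrable, and we identify them with their terminal values $V_t=\lim_{v\uparrow t}V_v$. By (3), $B_j$ is a Banach space under the norm $\|V_t/\langle X_t\rangle^j\|_\infty$.

If $f$ is continuous and $|f(x)|\le C\langle x\rangle^{j'-j}$, then multiplication of terminal values by $f(X_t)$ maps $B_j$ to $B_{j'}$. For compactly supported $f$, apply (5) to $Zf(X_{v'})V_{v'}$ and let $v'\uparrow t$. The general case follows by truncation. We write $f$ for the martingale with terminal value $f(X_t)$.

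For $V\in\mathcal M_j$ with $j\le2$, define
$$(\mathsf xV)_r=E_r[\Delta_{r,s}V_s],\qquad(\mathsf yV)_r=E_r[\tilde\Delta_{r,s}V_s],\qquad r<s<t.$$
The variables $\Delta_{r,s},\Delta_{r,u},\Delta_{s,u}$ differ by multiples of $\xi_1$, and so do the corresponding $\tilde\Delta$'s. By (5), these definitions are therefore independent of $s$ and give martingales. Absorbing $\Delta$ or $\tilde\Delta$ into $Z$ shows that $\mathsf xV,\mathsf yV\in\mathcal M_{j+1}$.

For $V\in\mathcal M_1$ we have $(\mathsf{xy}V)_r=E_r[\Delta_{r,s}\tilde\Delta_{s,u}V_u]$, and similarly for the other products. Abbreviate $\Delta=\Delta_{r,u}$, $\tilde\Delta=\tilde\Delta_{r,u}$ and $k=k_{r,u}$. Then
$$\Delta_{r,s}=\Delta+\frac{\xi_1}{s-r},\quad\tilde\Delta_{r,s}=\tilde\Delta-\frac{r\xi_1}{s-r},\quad\Delta_{s,u}=\Delta-\frac{\xi_1}{u-s},\quad\tilde\Delta_{s,u}=\tilde\Delta+\frac{u\xi_1}{u-s}.$$
By (5), the operators $\mathsf{xx},\mathsf{xy},\mathsf{yx},\mathsf{yy}$ act as $E_r[\,\cdot\,V_u]$ with the respective multipliers
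$$\Delta^2-k,\qquad\Delta\tilde\Delta+uk,\qquad\Delta\tilde\Delta+rk,\qquad\tilde\Delta^2-ruk.$$
Thus the relation of [3] holds on $\mathcal M_1$:
$$\mathsf{xy}-\gamma\mathsf{yx}=1+\theta\mathsf x+\eta\mathsf y+\tau\mathsf x^2+\sigma\mathsf y^2.\tag{6}$$
Moreover, the commutator $K=\mathsf{xy}-\mathsf{yx}$ satisfies
$$(KV)_r=(u-r)E_r[k_{r,u}V_u].\tag{7}$$
Since $k_{r,u}\ge0$, **the operator $K$ is positive**: $|V|\le V'$ implies $|KV|\le KV'$.

On the spaces $B_j$, these formulas remain valid when the last time equals $t$. In particular, $\mathsf X=t\mathsf x+\mathsf y$ acts on $B_2$ as multiplication by $X_t$.

### A normal form

Put $d=D(t,t)$ and complete the square:
$$\mathcal K(p,x-tp)=d\,[(p-m(x))^2+Q(x)].\tag{8}$$
Here $m$ is affine, and
$$Q(x)=-b^2x^2+Q_1x+Q_0,\qquad b=\frac{\sqrt{(1-\gamma)^2-4\sigma\tau}}{2d}.$$
With $H=\mathsf x-m(\mathsf X)$ and $\beta=(1+\gamma)/(2d)$, relation (6) becomes
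$$H^2+Q(\mathsf X)=\beta K,\qquad H\mathsf X-\mathsf XH=K.\tag{9}$$

For a fixed $r\in[0,t)$, let $\tilde m(x)=(x-X_r)/(t-r)-m(x)$. For $V\in B_1$, the definitions give
$$H1=-m,\quad(HV)_r=E_r[\tilde m(X_t)V_t],\quad K1=\kappa_+,\quad(KV)_0=E[\kappa_-(X_t)V_t],\tag{10}$$
where
$$\kappa_+(x)=\frac{1+\eta x+\sigma x^2}{1+\sigma t},\qquad\kappa_-(x)=\frac{t+\theta x+\tau x^2/t}{t+\tau}.$$
The slopes of $m$ and $\tilde m$ are
$$\lambda_+=\frac{2\sigma t+1-\gamma}{2d},\qquad\lambda_-=\frac1{t-r}-\lambda_+\ge\frac{2\tau/t+1-\gamma}{2d}.$$
They satisfy
$$\lambda_\pm>b,\qquad\lambda_\pm>\tfrac12\kappa_\pm''.\tag{11}$$
The second pair of inequalities follows on clearing denominators, since $2\sigma\tau<1-\gamma$ and $1+\gamma\ge0$.

**Lemma 2.**

1. *$K$ is bounded from $B_j$ to $B_{j+2}$ for $j=0,1$.*
2. *If $\beta>0$, then $HK$ maps $B_0$ to $B_3$.*
3. *Let $w=x^2+w_1x+w_0$ be a complex quadratic without real zeros. If $V\in B_0$ and $H(wV)\in B_3$, then $HV\in B_1$.*

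*Proof.* 1. For $j=0$, use positivity and $K1=\kappa_+$. For $j=1$, let $W_s=E_s\langle X_{t+1}\rangle\ge\langle X_s\rangle$. This martingale satisfies (5) up to time $t+1$, so we may take $u=t+1$ in (7). Then (3) gives $(KW)_s\le C\langle X_s\rangle^3$. Now use positivity.

2\. Commuting the first relation in (9) with $\mathsf X$ and with $H$ gives, on $\mathcal M_0$,
$$HK+KH=\beta(K\mathsf X-\mathsf XK),\qquad\beta(HK-KH)=-b^2(K\mathsf X+\mathsf XK)+Q_1K.$$
So $HK$ is a linear combination of $K\mathsf X$, $\mathsf XK$ and $K$. Apply part 1.

3\. We may replace $H$ by $\mathsf x$. We have
$$(\mathsf x(wV))_s-w(X_s)(\mathsf xV)_s=(t-s)E_s[\Delta_{s,t}^2(X_t+X_s+w_1)V_t].$$
By (8), $\Delta_{s,t}^2\le C(k_{s,t}+\langle X_t\rangle^2)$. By (3), (7) and part 1, the right side is therefore $O(\langle X_s\rangle^3)$, uniformly in $s<t$. Divide by $w(X_s)$. ∎

### Proof of Theorem A for $\gamma=-1$

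Here $\beta=0$ and $b>0$. By (9), $Q(\mathsf X)$ commutes with $\mathsf x$ on $\mathcal M_0$. For nonreal $\zeta$ and $f\in\{1,x\}$, Lemma 2(3) then gives
$$\mathsf x\frac f{Q-\zeta}=\frac{\mathsf xf}{Q-\zeta}.$$
Since $\mathsf x1=0$ and $\mathsf xx=\kappa_+$, evaluation at time $0$ yields
$$E\frac{X_t}{Q(X_t)-\zeta}=E\frac{X_t^2/t-\kappa_+(X_t)}{Q(X_t)-\zeta}=0.$$
Stieltjes inversion gives $E[X_t\mid Q(X_t)]=0$, and then $E[X_t^2\mid Q(X_t)]=t$. Hence $Q(X_t)=Q_0-b^2t$, so $X_t$ takes two prescribed values. Its law given $\mathcal F_r$ is determined by its mean $X_r$. This proves the theorem in this case.

From now on, $\beta>0$.

## 4. An equation for the conditional laws

Fix $w$ as in Lemma 2. For complex $a$ with $A=1-b^2a^2\ne0$, put
$$\delta_{z,a}(x)=(z-x)^2+a^2Q(x),\qquad N_\pm=z-\mathsf X\mp aH,\qquad c_\pm=\frac{\beta a^2\pm a}A.$$
Choose
$$z=\tfrac12(a^2Q_1-Aw_1),\qquad\mu=Aw_0-z^2-a^2Q_0,$$
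so that $\delta_{z,a}+\mu=Aw$. By (9),
$$N_\mp N_\pm+\mu=A\,(w(\mathsf X)-c_\pm K).\tag{12}$$
By (10), $N_\pm1=p_\pm$ and $(N_\pm V)_r=E_r[l_\pm V_t]$, where
$$p_\pm=z-x\pm am(x),\qquad l_\pm=z-x\mp a\tilde m(x).$$

For small $c$, Lemma 2(1) shows that $w-cK:B_j\to B_{j+2}$ is invertible for $j=0,1$, with inverse
$$R_c=\sum_{n\ge0}c^n(w^{-1}K)^nw^{-1}.$$

Let $a$ be small, let $f$ be affine, and put $V=R_{c_\pm}f\in B_0$. Since $wV=f+c_\pm KV$, parts 2 and 3 of Lemma 2 give $N_\pm V\in B_1$. By (12) and associativity on $\mathcal M_0$, we have $(w-c_\mp K)N_\pm V=N_\pm f$. Hence
$$N_\pm R_{c_\pm}f=R_{c_\mp}N_\pm f.\tag{13}$$
Write $G_c[f,g]=E_r[f(X_t)(R_cg)_t]$. By (12) and (13), $N_-R_{c_-}p_+=A-\mu R_{c_+}1$. Evaluating at time $r$ gives
$$\mu\,G_{c_+}[1,1]=A-G_{c_-}[l_-,p_+].\tag{14}$$

The next lemma takes the place of the assumption that all moments exist. It rests on the fact that $|c_-|<c_+$ for $0<a<1/b$, where $1/0=\infty$.

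**Lemma 3.** *Let $w_M=x^2+M^2$ and $T_M=w_M^{-1}K$. Then*
$$\lim_{M\to\infty}\ \limsup_{n\to\infty}\|T_M^n1\|_{L^2}^{1/n}=0.$$

*Proof.* Take $r=0$, $M\ge1$, $w=w_M$ and $T=T_M$. The power series $G_c[1,w]$ and $G_c[w,1]$ have nonnegative coefficients. Let $R>0$ be the smaller of their radii of convergence.

The Cauchy–Schwarz inequality for the positive operator $T^nw^{-1}$ gives
$$2\langle x\rangle\,T^n(\langle x\rangle/w)\le w\,T^n(1/w)+T^n1.$$
So $G_c[f,g]$ is analytic in $|c|<R$ whenever $f,g$ are polynomials with $\deg f+\deg g\le2$.

We have $N_-\mathsf X=\mathsf XN_-+aK$ and $\mathsf XN_+=N_+\mathsf X+aK$. Together with (10) and (13), these give, for small $a$,
$$\begin{aligned}
G_{c_+}[1,p_-]&=G_{c_-}[l_-,1],&\qquad G_{c_+}[1,xp_-+a\kappa_+]&=G_{c_-}[l_-,x],\\
G_{c_+}[l_+,1]&=G_{c_-}[1,p_+],&G_{c_+}[xl_++a\kappa_-,1]&=G_{c_-}[x,p_+].
\end{aligned}\tag{15}$$
Equations (14) and (15) form a triangular linear system for the values at $c_+$ of
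$$G[1,1],\quad G[1,x],\quad G[1,x^2],\quad G[x,1],\quad G[x^2,1].$$
Its diagonal entries are $\mu$, $-1-a\lambda_\pm$ and $-1-a(\lambda_\pm-\kappa_\pm''/2)$. Fix $0<a_1<1/b$. By (11), these entries do not vanish on $[0,a_1]$ once $M$ is large.

The function $c_+$ maps $[0,1/b)$ onto $[0,\infty)$ and has positive derivative. Suppose that $R=c_+(a_0)$ with $a_0\le a_1$. On $[0,a_0]$ we have $|c_-|<R$. So the system holds on $[0,a_0)$ by analytic continuation, and its right sides are analytic near $a_0$. Solving it continues both $G_c[1,w]$ and $G_c[w,1]$ analytically across $c=R$.

This contradicts Pringsheim's theorem, by which a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. Thus $R\to\infty$ as $M\to\infty$.

Finally, $\limsup_n(E\,T^n1)^{1/n}\le1/R$, while $0\le T^n1\le(\sup|\kappa_+|/\langle x\rangle^2)^n$ independently of $M$. These two bounds give the $L^2$ statement. ∎

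**Proposition 4.** *Let $a=1/\beta$ and*
$$\Omega=\{z:\operatorname{Im}z>0,\ (\operatorname{Im}z)^2>a^2Q(\operatorname{Re}z)\}.$$
*Almost surely, the conditional law $\nu$ of $X_t$ given $\mathcal F_r$ satisfies*
$$\int\frac{(z-x+am(x))(z-x+a\tilde m(x))}{(z-x)^2+a^2Q(x)}\,\nu(dx)=1\tag{16}$$
*whenever $z$ or $\bar z$ lies in $\Omega$.*

*Proof.* Let $0\le a_0\le1/\beta$, and let $z_0$ be large in the sector $|\operatorname{Re}z_0|<\operatorname{Im}z_0$. We have
$$\delta_{z_0,a_0}(x)=(z_0-(1+a_0b)x)(z_0-(1-a_0b)x)+O(\langle x\rangle).$$
Hence, uniformly in $a_0$ and real $x$,
$$|\delta_{z_0,a_0}(x)|\ge\varepsilon(|z_0|+|x|)(|z_0|+|A(a_0)x|).\tag{17}$$

Suppose that $A(a_0)\ne0$, and take $w=\delta_{z_0,a_0}/A(a_0)$. Then $|w|\ge\varepsilon'w_M$ for $|z_0|\ge M$, with $\varepsilon'>0$ independent of $a_0,z_0,M$.

Join $0$ to $a_0$ by a complex path avoiding the zeros of $A$. Near this path, $c_\pm$ are bounded. By positivity and Lemma 3, if $M$ is large and $|z_0|\ge M$, the series in (14) converge in $L^1$, uniformly near the path. So (14) continues analytically to $a_0$, where $z=z_0$ and $\mu=0$. Dropping the subscripts, we obtain
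$$\sum_{n\ge0}E_r\big[l_-\,(c_-w^{-1}K)^n(p_+/\delta_{z,a})\big]=1.\tag{18}$$

If $\beta\ne b$, take $a=1/\beta$. Then $c_-=0$, and (18) is (16).

If $\beta=b$, then $c_-=-a/(1+ab)$ is bounded on $[0,1/\beta)$. For a single large $M$, the series (18) is therefore analytic in the part $|z|>M$ of the sector, for all these $a$. So (18) holds throughout that region. Fix such a $z$ and let $a\uparrow1/\beta$. By (17), $p_+/\delta_{z,a}$ stays bounded. For $n\ge1$, the $n$th integrand is at most
$$C^n|l_-|\,|w_M/w|\,T_M^n1,$$
where $C^n$ may be taken to be a constant times $(\sup|c_-|/\varepsilon')^n$. The factor $w_M/w$ is bounded and tends to zero pointwise. Dominated convergence again gives (16).

Thus (16) holds almost surely on a countable set of $z$ with an accumulation point in the connected open set $\Omega$. Its left side is analytic on $\Omega$, which finishes the proof after conjugation. ∎

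## 5. Proof of Theorem A

Keep $a=1/\beta$. We show that, for a given value of $X_r$, at most one probability measure with mean $X_r$ and finite variance satisfies (16).

This suffices for uniqueness and the Markov property. Indeed, the solution pairs $(X_r,\nu)$ then form the graph of a Borel kernel depending only on $r,t$ and the parameters. That kernel is the law of $X_t$ given $\mathcal F_r$.

Let $P_z(x)$ be the numerator in (16), and let $G(\zeta)=\int(\zeta-x)^{-1}\nu(dx)$. If the denominator has distinct roots $\zeta,\zeta'$, partial fractions give
$$P_z(\zeta)G(\zeta)-P_z(\zeta')G(\zeta')=C_0(\zeta-\zeta'),\tag{19}$$
where $C_0=(a\lambda_+-1)(a\lambda_--1)-A$.

### The case $\gamma<1-2\sqrt{\sigma\tau}$

Here $b>0$. First suppose $ab\ne1$. For large $z$, the roots satisfy $\zeta\sim z/(1+ab)$ and $\zeta'\sim z/(1-ab)$. Thus $\zeta'=\Phi(\zeta)$, where $\Phi$ is meromorphic at infinity and
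$$\Phi(\zeta)=\zeta/q+O(1),\qquad q=\frac{1-ab}{1+ab},\qquad0<|q|<1.$$

The function
$$g(\zeta)=\zeta^2G(\zeta)-\zeta=\int\frac{\zeta x}{\zeta-x}\,\nu(dx)$$
is bounded on the double sector $|\operatorname{Re}\zeta|<|\operatorname{Im}\zeta|$. For large $\zeta$ in this set, (19) reads
$$g=B\cdot(g\circ\Phi)+F.$$
Here $B$ and $F$ do not depend on $\nu$ and are meromorphic at infinity. By (11),
$$B(\infty)=\frac{(\lambda_+-b)(\lambda_--b)}{(\lambda_++b)(\lambda_-+b)}\in(0,1).$$
Since $g$ is bounded, $F$ is regular at infinity too.

For large imaginary $\zeta$, the iterates $\Phi^n(\zeta)=q^{-n}(\zeta+O(1))$ stay in the double sector. Therefore
$$g(\zeta)=\sum_{n\ge0}F(\Phi^n\zeta)\prod_{j<n}B(\Phi^j\zeta).$$
This determines $\nu$. The right side is analytic in a full neighborhood of infinity, so $\nu$ has compact support by Stieltjes inversion.

If $ab=1$, the denominator in (16) is linear in $x$, with root $\zeta\sim z/2$. Polynomial division expresses $P_z(\zeta)G(\zeta)$ as a prescribed rational function of $z$. Since $P_z(\zeta)\sim a^2(\lambda_++b)(\lambda_-+b)\zeta^2$, the same two conclusions follow.

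Taking $r=0$ shows that $X_t$ is bounded.

### The case $\gamma=1-2\sqrt{\sigma\tau}$

Here $b=0$ and $Q$ is affine. Let $G$ now be the Cauchy transform of the difference of two solutions. Their masses and means agree, so
$$\zeta^2G(\zeta)\to0\qquad\text{as }|\zeta|\to\infty\text{ with }\operatorname{Im}\zeta\ge\varepsilon>0.\tag{20}$$

If $Q\equiv0$, then (16) shows that $U=m\tilde mG$ satisfies $aU'=(1/m+1/\tilde m)U$. Hence $U$ is a constant multiple of $m^{1/(a\lambda_+)}\tilde m^{1/(a\lambda_-)}$. By (20), the constant is zero.

If $Q\not\equiv0$, choose $x_0,y_0$ with $y_0^2+Q(x_0)=0$ as follows. When $Q_1\ne0$, take any $y_0$ in the upper half-plane. When $Q_1=0$, take $\operatorname{Im}y_0\ge0$ and any $x_0$ in the upper half-plane. Set
$$y_n=y_0-aQ_1n,\qquad x_n=x_0+2ay_0n-a^2Q_1n^2.$$
Then $y_n^2+Q(x_n)=0$, and the point
$$z_n=x_n+ay_n=x_{n+1}-ay_{n+1}$$
lies in $\Omega$ for large $n$. The corresponding roots in (19) are $x_n$ and $x_{n+1}$. So $U_n=(m(x_n)-y_n)(\tilde m(x_n)-y_n)G(x_n)$ satisfies
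$$U_{n+1}=U_n\,\frac{m(x_n)+y_n}{m(x_n)-y_n}\cdot\frac{\tilde m(x_n)+y_n}{\tilde m(x_n)-y_n}.$$
The ratio $ny_n/x_n$ has a positive limit, and $\lambda_\pm>0$. Thus $|U_n|$ is eventually nondecreasing. By (20) it tends to zero, so $G(x_n)=0$ for large $n$. Varying the initial point gives uncountably many zeros of $G$ in the upper half-plane. Hence $G=0$.

It remains to prove that all moments are finite. Take $r=0$, put $x_\pm=x\pm a\sqrt{-Q(x)}$, and define
$$\mathcal Sf(x)=\frac xt\cdot\frac{f(x_+)+f(x_-)}2+a\,(m\tilde m-Q)(x)\,\frac{f(x_+)-f(x_-)}{x_+-x_-}.$$
The last quotient means $f'(x)$ when $x_+=x_-$.

Equation (16) says that $E\,\mathcal Sf(X_t)=0$ for $f(x)=1/(z-x)$. By differentiation in $z$, this extends to rational $f$ that vanish at infinity and have poles only at $\pm iL$, with $L$ large. It also holds for $f(x)=x$, by dominated convergence applied to $x/(1+x^2/L^2)$. Hence it holds for
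$$f_L(x)=\frac{x^{2n+1}}{(1+x^2/L^2)^n}.$$

In a narrow double sector around the real axis, $|f_L'/f_L|\le C/|x|$ and $|f_L''/f_L|\le C/|x|^2$, uniformly in $L$. Also $x_\pm-x=O(|x|^{1/2})$. So, as $|x|\to\infty$ and uniformly in $L$, the average in $\mathcal Sf_L$ is $f_L(x)(1+o(1))$, and the difference quotient is $f_L'(x)+o(f_L(x)/x)$.

On the real axis, $f_L'\ge f_L/x\ge0$ and $m\tilde m-Q\sim\lambda_+\lambda_-x^2$. Therefore
$$\mathcal Sf_L(x)\ge\frac{xf_L(x)}{2t}-C,$$
with $C$ independent of large $L$. Letting $L\to\infty$ gives $EX_t^{2n+2}<\infty$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

The auxiliary notation of this section is independent of Sections 2–5. Rescaling $X_t$ to $X_{c^2t}/c$, we may assume $\sigma=\tau$. Replacing $X$ by $-X$, we may assume $\alpha<\alpha'$.

Until §6.4, let $\psi>0$. Put $\omega=\pi-\psi$, define $\phi\in(0,\psi)$ by $\sin\phi=\sigma\sin(\psi-\phi)$, and set $h=2\phi$. Then
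$$\sigma=\frac{\sin\phi}{\sin(\omega+\phi)},\qquad\gamma=\frac{\sin(\omega-\phi)}{\sin(\omega+\phi)},\qquad2\omega+h<2\pi.\tag{21}$$

### 6.1. The hyperbolic Askey–Wilson integral

Write
$$[z]=2\sin(\pi z/h),\qquad(z)_n=\prod_{k=0}^{n-1}2\sin\frac{z+kh}2,\qquad\varrho=\sqrt{h/2\pi}.$$
A sign $\pm$ inside $S(\cdot)$ or $[\,\cdot\,]$ denotes the product over both signs.

Let $S$ be the double sine (hyperbolic gamma) function with periods $h$ and $2\pi$. We use the following standard properties [7, 9]. It is meromorphic and satisfies
$$S(z+h)=2\sin(z/2)S(z),\qquad S(z+2\pi)=[z]S(z),\qquad S(z)S(2\pi+h-z)=1.$$
Its poles are the points $-kh-2\pi n$ with integers $k,n\ge0$, and its residue at $0$ is $\varrho$. It is positive on $(0,2\pi+h)$. As $|\xi|\to\infty$, locally uniformly in real $x$,
$$|S(x+i\xi)|\asymp e^{(x-\pi-h/2)|\xi|/(2h)}.$$
The functional equations give $1/S(\pm2y)=-2\sin y\,[2y]$.

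The integral of Ruijsenaars [8] and Stokman [9] states that
$$\frac1{4\pi i\varrho}\int_{i\mathbb R}\frac{\prod_{j=1}^4S(a_j\pm y)}{S(\pm2y)}\,dy=\frac{\prod_{j<k}S(a_j+a_k)}{S(\Sigma)},\qquad\Sigma=\sum_ja_j,\tag{22}$$
provided that
$$\operatorname{Re}a_j>0,\qquad\operatorname{Re}\Sigma<2\pi+h.\tag{23}$$

### 6.2. Kernels with a free parameter

Fix $\vartheta\in\mathbb R$. The state space at time $t$ is
$$\mathcal E_t=U\sqcup\Lambda_t\sqcup(\pi-U),\qquad U=i(0,\infty),\qquad\Lambda_t=(\vartheta+t+h\mathbb Z)\cap(0,\pi).$$
The cosine maps the three parts injectively into $(1,\infty)$, $(-1,1)$ and $(-\infty,-1)$.

Define a positive measure $\mathfrak m$ on $\mathcal E_t$. On $U$ it is $dy/(2\pi i\varrho S(\pm2y))$, and on $\pi-U$ it is the reflected measure. Each $b\in\Lambda_t$ has mass $2\sin b$. Call $t$ *regular* if $0,\pi\notin\vartheta+t+h\mathbb Z$.

Let $0\le r<u\le\omega$ and $T=u-r$, and put
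$$g_T(z,z')=\frac{S(T\pm z\pm z')}{S(2T)}.$$
For $z,z'\in U$, $b\in\Lambda_r$ and $b'\in\Lambda_u$, define $p=p_{r,u}$ by
$$p(z,z')=p(\pi-z,\pi-z')=g_T(z,z'),$$
$$p(z,b')=g_T(z,b'),\qquad p(b,\pi-z')=g_T(\pi-b,z'),$$
$$p(b,b')=\frac{(2T)_k}{(h)_k}\,\frac{S(b+b'+T)}{S(b+b'-T+h)}\qquad\text{if }b'=b+T+kh,\ k\ge0,$$
$$p(z,\pi-z')=\frac{S(T+\pi\pm z\pm z')}{\varrho\,S(2T)\,[\vartheta+r\pm z]\,[\pi-\vartheta-u\pm z']}.$$
Set $p=0$ in all other cases.

All displayed values are positive. The nonreal factors occur in conjugate pairs, the real arguments of $S$ lie in $(0,2\pi+h)$, and $T+kh<\pi$. By the reflection formula for $S$, the definitions are invariant under reversing time and replacing each state $y$ by $\pi-y$, with the sets $\Lambda_t$ reflected accordingly.

**Lemma 5.** *Let $0\le r<t<u\le\omega$ with $t$ regular, and let $z\in\mathcal E_r$ and $z'\in\mathcal E_u$. The measure*
$$p_{r,t}(z,y)\,p_{t,u}(y,z')\,\mathfrak m(dy)$$
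*has total mass $p_{r,u}(z,z')$. If this mass is positive, normalize the measure, and put $x=\cos z$, $x'=\cos z'$, $T=t-r$ and $T'=u-t$. Then*
$$\begin{aligned}
E\cos y&=\frac{x\sin T'+x'\sin T}{\sin(T+T')},\\
\operatorname{Var}(\cos y)&=\frac{\sin\phi\,\sin T\,\sin T'}{\sin(T+T'+\phi)}\left(\frac{x^2+x'^2-2xx'\cos(T+T')}{\sin^2(T+T')}-1\right).
\end{aligned}\tag{24}$$

*Proof.* If $p_{r,u}(z,z')=0$, the integrand vanishes. By symmetry, four cases remain.

*Both endpoints in $U$.* The mass formula is (22) with
$$(a_1,a_2,a_3,a_4)=(T+z,\ T-z,\ T'+z',\ T'-z').$$
By (21), we may also replace $a_1$ by $a_1+nh$ for $n=1,2$. This gives
$$E\prod_{k<n}2(\cos y-\cos(a_1+kh))=\frac{(a_1+a_2)_n(a_1+a_3)_n(a_1+a_4)_n}{(\Sigma)_n}.\tag{25}$$
Solving for the mean and variance gives (24). This is the Askey–Wilson computation [5, (2.6)–(2.7)] with parameters $e^{ia_j}$ and $q=e^{ih}$.

We record the result as
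$$\frac1{4\pi i\varrho}\int_{i\mathbb R}\frac{g_T(z,y)\cos^ny\;g_{T'}(y,z')}{S(\pm2y)}\,dy=g_{T+T'}(z,z')M_n(\cos z,\cos z')\tag{26}$$
for $n=0,1,2$. Here $M_0=1$, and $M_1,M_2$ are the polynomials prescribed by (24).

*From $U$ to $b'\in\Lambda_u$.* Continue (26) in $z'$ through the upper half-plane to $b'$. The poles that cross the contour end at $\pm b$, where $b=b'-T'-kh>0$ and $k\ge0$. These $b$ are exactly the points of $\Lambda_t$ with $p_{t,u}(b,b')>0$. The two poles $\pm b$ contribute equally. The functional equation gives $\operatorname{Res}_{-kh}S=(-1)^k\varrho/(h)_k$, and then
$$\frac1\varrho\operatorname*{Res}_{y=b}\frac{g_{T'}(y,b')}{S(\pm2y)}=2\sin b\;p_{t,u}(b,b').\tag{27}$$
(Compute this for nonreal $b'$ and pass to the limit.) So the residues supply exactly the required atoms.

*From $b''\in\Lambda_r$ to $b'\in\Lambda_u$.* Continue the identity just obtained in $z$, and take residues at $z=b''$. For generic $T,T',b'$, the integral and the new residue terms are regular there. Only the right side and the terms with $b=b''+T+kh$, $k\ge0$, have poles. Applying (27) and cancelling a common factor gives the required finite sum. Continuity removes the genericity assumption.

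*From $z\in U$ to $\pi-z'$, where $z'\in U$.* Take $a_j$ as in the first case, and set
$$b_1=\vartheta+t,\qquad e_1(y)=[a_1-y][a_2-y],\qquad F_1(y)=\prod_{j=1,2}S(a_j\pm y)\prod_{j=3,4}S(a_j+\pi\pm y).$$
Put $b_2=\pi-b_1$, and define $e_2,F_2$ by exchanging $(a_1,a_2)$ with $(a_3,a_4)$. The functions $\Psi_l(y)=2\sin y\,e_l(y)F_l(y)$ are holomorphic on $0\le\operatorname{Re}y\le\pi$, and $\Psi_1(y)=\Psi_2(\pi-y)$.

After multiplication by $\varrho S(2T)S(2T')e_1(b_1)e_2(b_2)$, the mass formula becomes
$$\sum_{l=1}^2e_l(b_l)\int_U\frac{F_l(y)}{[b_l\pm y]}\,\mathfrak m(dy)+\varrho\sum_{b\in\Lambda_t}\Psi_1(b)=I,\tag{28}$$
where
$$I=\frac{S(a_1+a_2)S(a_3+a_4)}{S(\Sigma)}\prod_{j=1,2}\ \prod_{k=3,4}S(a_j+a_k+\pi).$$
We prove (28) for all parameters satisfying (23). Both sides are holomorphic there, so we may assume $\operatorname{Re}\Sigma<h$. Then $\Psi_l$ decays exponentially in the strip.

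Let $C_l(y)=\cot(\pi(y-b_l)/h)$. The identity $C_l(y)-C_l(-y)=-2[2y]/[b_l\pm y]$ gives
$$\int_U\frac{F_l(y)}{[b_l\pm y]}\,\mathfrak m(dy)=\frac1{4\pi i\varrho}\int_{i\mathbb R}2\sin y\,F_l(y)C_l(y)\,dy.$$
The residue theorem for $\Psi_1C_1$ in the strip gives
$$\varrho\sum_{b\in\Lambda_t}\Psi_1(b)=-\frac1{4\pi i\varrho}\sum_l\int_{i\mathbb R}\Psi_l(y)C_l(y)\,dy.$$
So the left side of (28) equals
$$\frac1{4\pi i\varrho}\sum_l\int_{i\mathbb R}2\sin y\,F_l(y)\,(e_l(b_l)-e_l(y))\,C_l(y)\,dy.$$

Put $\chi_1=\pi(a_1+a_2)/h$ and $\chi_2=\pi(a_3+a_4)/h$. Then
$$(e_l(b_l)-e_l(y))C_l(y)=-2\sin(2\pi y/h-\chi_l)-2\sin(2\pi b_l/h-\chi_l).$$
Since $F_l$ is even, only the odd part $-[2y]\cos\chi_l$ contributes. By (22), with two parameters increased by $\pi$, the sum is
$$\frac{\cos\chi_1\sin\chi_2+\cos\chi_2\sin\chi_1}{\sin(\chi_1+\chi_2)}\,I=I.$$
This proves (28).

Replacing $a_1$ by $a_1+h$ multiplies the weight of every state $y\in\mathcal E_t$ in (28) by $-2(\cos y-\cos a_1)$. Do this once and twice, and use $(x+2\pi)_n=(-1)^n(x)_n$. We obtain (25) with $z'$ replaced by $\pi-z'$, and hence (24). ∎

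### 6.3. The processes

Since $\psi<\alpha'-\alpha$, we can define $J>0$ by
$$J^2=(\cos\psi-\cos(\alpha'-\alpha))(\cos\psi-\cos(\alpha'+\alpha)).$$
Put
$$x_0=\frac{\cos\alpha-\cos\psi\cos\alpha'}J,\qquad x_1=\frac{\cos\alpha'-\cos\psi\cos\alpha}J,\qquad v=\frac{\sqrt\sigma\sin^2\psi}J.$$
We have $\cos\alpha>\cos(\alpha'-\psi)>\cos\psi\cos\alpha'$ and $x_0^2-1=\sin^2\psi\sin^2\alpha'/J^2$. So $x_0>1$, and similarly $x_1<-1$. Choose $y_0\in U$ and $y_\omega\in\pi-U$ with cosines $x_0$ and $x_1$.

By Lemma 5, the densities
$$\frac{p_{0,t_1}(y_0,y_1)\,p_{t_1,t_2}(y_1,y_2)\cdots p_{t_n,\omega}(y_n,y_\omega)}{p_{0,\omega}(y_0,y_\omega)}$$
define a Markov process at the regular times in $(0,\omega)$. Let $Z_t$ be its cosine, with $Z_0=x_0$ and $Z_\omega=x_1$. Its two-sided conditional means and variances are given by (24), which does not involve $\vartheta$.

Now set
$$s(t)=\frac{\sin t}{\sin(\omega-t)},\qquad Y_{s(t)}=\frac{\sin\omega}{\sin(\omega-t)}Z_t,\qquad X_s=\frac{Y_s-x_0-x_1s}v.$$
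The passage from $Z$ to $Y$ sends a linear combination $\ell$ of $\cos t$ and $\sin t$ to the affine function $\ell(0)+\ell(\omega)s$. So the first formula in (24) becomes the first formula in (1).

If $\ell$ interpolates the two endpoint values in (24), the large bracket there is the squared amplitude of $\ell$ minus one. It equals $q(\ell(0),\ell(\omega))/\sin^2\omega$, where
$$q(x,y)=x^2+y^2+2xy\cos\psi-\sin^2\psi.$$
Also, by (21),
$$\frac{\sin^2\omega\,\sin(u-r+\phi)}{\sin(\omega-r)\sin(\omega-u)}=\sin(\omega+\phi)\,D(s(r),s(u)).$$
In the new time variable, we therefore have
$$\operatorname{Var}(X_s\mid\mathcal F_{r,u})=\frac{(u-s)(s-r)}{D(r,u)}\cdot\frac\sigma{v^2}\,q(x_0+v\tilde\Delta_{r,u},\ x_1+v\Delta_{r,u}).$$
Our choice of constants gives
$$q(x_0,x_1)=\frac{v^2}\sigma,\qquad x_0+x_1\cos\psi=\frac{v\cos\alpha}{\sqrt\sigma},\qquad x_1+x_0\cos\psi=\frac{v\cos\alpha'}{\sqrt\sigma}.$$
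Expanding $q$ yields exactly (1), with the required parameters. Using the endpoints $0$ and $\omega$ in (24) shows that $X$ is a centered martingale with $EX_s^2=s$.

Define $X$ at the finitely many omitted times by $L^2$ continuity. To verify (1) there, approximate the conditioning interval from inside and pass to the limit. Thus $X$ is a quadratic harness on $(0,\infty)$.

Finally, at time $t$ the density of the state $i\xi\in U$ is, up to a constant, a function independent of $\vartheta$ divided by
$$[\vartheta+t\pm i\xi]=2\cosh(2\pi\xi/h)-2\cos(2\pi(\vartheta+t)/h).$$
So the law of $X$ determines $\cos(2\pi(\vartheta+t)/h)$ at every regular time, and hence determines $\vartheta$ modulo $h$. This proves Theorem B for $\psi>0$.

### 6.4. The endpoint $\psi=0$

Fix $\upsilon\in[0,1)$. For small $\psi>0$, choose $\vartheta$ so that $\vartheta+\omega/2=\pi/2+h\upsilon$. Since $\sigma\tau<1$, Lemma 1 bounds the third moments uniformly in $\psi$. Take limits of the finite-dimensional distributions along an ultrafilter as $\psi\downarrow0$. By uniform integrability, the covariance and the identities (1), tested against bounded continuous functions, pass to the limit. The limit is a quadratic harness with $\gamma=1+2\sigma$.

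Before the limit, $X_1=c_\psi Z_{\omega/2}+d_\psi$, where
$$c_\psi\sim\frac{\cos\alpha-\cos\alpha'}{\sqrt\sigma\,\psi},\qquad d_\psi\to-\frac{\eta+\theta}{4\sigma},\qquad h\sim\frac{2\sigma\psi}{1+\sigma}.$$
The values of $Z_{\omega/2}$ in $(-1,1)$ have the form $-\sin(h(\upsilon+k))$, with $k\in\mathbb Z$ and $|h(\upsilon+k)|<\pi/2$. Hence the limiting law of $X_1$ is supported on
$$-\frac{\eta+\theta}{4\sigma}-\frac{\eta-\theta}{1+\sigma}(\upsilon+\mathbb Z).$$
These sets are disjoint for different $\upsilon$. This completes the proof of Theorem B. ∎
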